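# Counting Conjugacy Classes in Transformation Semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the conjugacy classes, in the sense of Araújo, Konieczny and Malheiro, in the semigroups $P(X)$ and $T(X)$ of partial and full transformations on a set $X$. If $|X|=\kappa$ is infinite, there are exactly $(\kappa^+)^{\min\{\kappa,2^{\aleph_0}\}}$ classes, of which exactly $(\kappa^+)^{\aleph_0}$ have a connected representative. The second formula solves a problem of those authors. The first corrects their value $2^\kappa$, whose validity turns out to be independent of ZFC. More generally, for every cardinal $\mu$ we count the classes in which the least number of connected components is $\mu$. For finite $X$ we find the logarithmic asymptotics of the number of classes.

## 1. Introduction

Elements $a,b$ of a group are conjugate when the equation $ag=gb$ has a solution. Otto [13] obtained an equivalence relation on a monoid by requiring solutions of both $ag=gb$ and $bh=ha$, but this relation is universal in the presence of a zero. Araújo, Konieczny and Malheiro [6] therefore restricted the conjugators. For a nonzero element $a$ of a semigroup $S$ with zero, let $\mathbb P^1(a)$ consist of the $g\in S^1$ such that $mag\ne0$ whenever $m\in S^1$ and $ma\ne0$. Put $\mathbb P^1(0)=\{0,1\}$, and put $\mathbb P^1(a)=S^1$ if $S$ has no zero. Their conjugacy is
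$$a\sim_c b\iff \exists_{g\in\mathbb P^1(a)}\,\exists_{h\in\mathbb P^1(b)}\quad ag=gb\ \text{ and }\ bh=ha. \tag{1.1}$$

They characterized $\sim_c$ in the semigroups $P(X)$ and $T(X)$ of partial and full transformations on a set $X$. For infinite $|X|=\kappa$, their counting theorems [6, Theorems 5.16 and 6.4] state that there are $2^\kappa$ classes, and that the number of classes with a connected representative lies between $\kappa^+$ and $(\kappa^+)^{\aleph_0}$. They asked whether this interval can be narrowed [6, Problem 8.2], and whether there is a closed formula for finite $X$ [6, Problem 8.1]. Later papers [3, 4, 5] treat other semigroups and other notions of conjugacy. We know of none that revisits these counts.

We determine both numbers in ZFC, for every infinite $\kappa$. Write $\mathfrak c=2^{\aleph_0}$. Each of $P(X)$ and $T(X)$ has exactly
$$(\kappa^+)^{\min\{\kappa,\mathfrak c\}} \tag{1.2}$$
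classes, and exactly $(\kappa^+)^{\aleph_0}$ of them have a connected representative. The cardinal (1.2) is $2^\kappa$ if $\kappa\le\mathfrak c$ or if the generalized continuum hypothesis (GCH) holds. In general it can be smaller, so the total given in [6] must be corrected (Corollary 4.5 and Remark 4.6).

Both formulas come from a finer one. The *component number* of a nonzero conjugacy class is the least number of connected components of a member of the class. For $1\le\mu\le\kappa$, we show that the number of classes with component number $\mu$ is
$$\begin{cases}0&\text{if $\mu$ is singular and }\operatorname{cf}\mu>\mathfrak c,\\ (\kappa^+)^{\aleph_0\cdot\min\{\mu,\mathfrak c\}}&\text{otherwise.}\end{cases} \tag{1.3}$$

The members of $T(X)$ are monounary algebras, whose homomorphisms were described by Novotný [12]. Gavalec and Jakubíková [8] studied the size of families of such algebras with no homomorphisms between distinct members, drawing on the Erdős–Rado partition calculus. Our upper bound begins with a standard argument of that kind (Lemma 3.1), for which we claim no novelty. The first case of (1.3) uses a theorem from Shelah's pcf theory [15].

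Section 2 translates conjugacy classes into initial segments of a quasi-order, and Section 3 studies initial segments of sequences of ordinals. Formulas (1.2) and (1.3) are proved in Section 4. In Section 5 we show that for $|X|=n$ finite there are $\exp((2\sqrt K+o(1))\sqrt n)$ classes, where $K$ is a computable constant. Section 6 lists some remaining problems.

## 2. Conjugacy Classes as Initial Segments

Transformations are written on the right, and $\mathbb N=\{0,1,2,\dots\}$. An *initial segment* of a quasi-ordered set is a downward closed subset. A subset $Y$ *generates* the initial segment of all elements lying below some member of $Y$. We write $\operatorname{cof}(Y)$ for the least cardinality of a cofinal subset of $Y$. A set and the initial segment it generates have the same cofinality.

Let $0\ne\alpha\in P(X)$ and $\operatorname{span}(\alpha)=\operatorname{dom}(\alpha)\cup\operatorname{im}(\alpha)$. Consider the digraph on $\operatorname{span}(\alpha)$ with arcs $x\to x\alpha$. The restrictions of $\alpha$ to the components of the underlying undirected graph are the *connected components* of $\alpha$. If there is only one, $\alpha$ is *connected*.

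**Definition 2.1.** For nonzero $\alpha,\beta\in P(X)$, write $\alpha\preceq\beta$ if there is a map $\phi:\operatorname{span}(\alpha)\to\operatorname{span}(\beta)$ such that

- $x\in\operatorname{dom}(\alpha)$ if and only if $x\phi\in\operatorname{dom}(\beta)$, and
- $(x\alpha)\phi=(x\phi)\beta$ for all $x\in\operatorname{dom}(\alpha)$.

These maps are the rp-homomorphisms of [6], restricted to the span.

A connected $\gamma$ is *rooted* if $\operatorname{dom}(\gamma)\neq\operatorname{span}(\gamma)$. In that case exactly one point of the span, the *root*, lies outside the domain. An unrooted $\gamma$ satisfies exactly one of the following: it has a cycle; it has a double ray $\cdots\to x_{-1}\to x_0\to x_1\to\cdots$ of distinct points; it has neither, and is then said to be of *type rro*.

If $\gamma$ has no cycle and no infinite backward path, its points have ordinal ranks
$$\rho(x)=\sup\{\rho(y)+1:y\gamma=x\}.$$
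For rooted $\gamma$, let $r(\gamma)$ be the rank of the root, or $\infty$ if $\gamma$ has an infinite backward path. For $\gamma$ of type rro, fix $x\in\operatorname{dom}(\gamma)\setminus\operatorname{im}(\gamma)$ and put
$$\operatorname{seq}(\gamma)=\langle\rho(x\gamma^n)\rangle_{n\in\mathbb N}.$$
This sequence is strictly increasing. For strictly increasing sequences of ordinals, define *domination* by
$$a\trianglelefteq b\iff\exists_{k\in\mathbb N}\,\forall_{n\in\mathbb N}\quad a_n\le b_{n+k}.$$
Call $a$ and $b$ *equivalent* if $a\trianglelefteq b\trianglelefteq a$. Different choices of $x$ give equivalent sequences.

We use the following results of [6]; see Theorems 3.8 and 5.3, Propositions 4.13, 4.18, 4.26 and 4.29, Lemmas 4.14–4.17 and 4.30, and the opening of Section 6 there. None of them depends on the counting theorems of [6].

**Proposition 2.2.** *Let $\alpha,\beta\in P(X)$ be nonzero, and let $\gamma,\delta\in P(X)$ be connected.*

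1. *$\alpha\sim_c\beta$ if and only if $\alpha\preceq\beta\preceq\alpha$. The zero forms a class by itself. Conjugacy in $T(X)$ is the restriction of conjugacy in $P(X)$.*
2. *$\alpha\preceq\beta$ if and only if each component of $\alpha$ lies below some component of $\beta$.*
3. *If exactly one of $\gamma,\delta$ is rooted, they are incomparable. If both are rooted, then $\gamma\preceq\delta$ if and only if $r(\gamma)\le r(\delta)$.*
4. *If $\gamma$ has a cycle of length $k$, then $\gamma\preceq\delta$ if and only if $\delta$ has a cycle of length dividing $k$.*
5. *If $\gamma$ is unrooted without a cycle, and $\delta$ has a cycle or a double ray, then $\gamma\preceq\delta$. If $\gamma$ has a double ray and $\delta$ is of type rro, then $\gamma\not\preceq\delta$.*
6. *If $\gamma,\delta$ are of type rro, then $\gamma\preceq\delta$ if and only if $\operatorname{seq}(\gamma)\trianglelefteq\operatorname{seq}(\delta)$.*

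For $\alpha\neq0$, let $D(\alpha)$ be the set of connected $\gamma\in P(X)$ with $\gamma\preceq\alpha$. By Proposition 2.2(2), it is the initial segment generated by the components of $\alpha$.

**Lemma 2.3.** *Let $S$ be $P(X)$ or $T(X)$, and let $\alpha,\beta\in S$ be nonzero partial transformations. Then $\alpha\sim_c\beta$ if and only if $D(\alpha)=D(\beta)$. The class of $\alpha$ in $S$ has component number $\operatorname{cof}(D(\alpha))$.*

*Proof.* The first statement follows from Proposition 2.2(1) and (2). It shows that the components of any conjugate of $\alpha$ are cofinal in $D(\alpha)$, so there are at least $\operatorname{cof}(D(\alpha))$ of them.

Conversely, choose $\operatorname{cof}(D(\alpha))$ components of $\alpha$ that are cofinal in $D(\alpha)$, and let $\sigma$ be their union. Then $\sigma\sim_c\alpha$ in $P(X)$, which settles the case $S=P(X)$.

If $S=T(X)$, then $\operatorname{span}(\sigma)=\operatorname{dom}(\sigma)$. Fix $y\in\operatorname{dom}(\sigma)$, and extend $\sigma$ to $\sigma'\in T(X)$ by sending every point outside $\operatorname{dom}(\sigma)$ to $y\sigma$. The number of components is unchanged. The inclusion map shows that $\sigma\preceq\sigma'$. The map fixing $\operatorname{dom}(\sigma)$ pointwise and sending all other points to $y$ shows that $\sigma'\preceq\sigma$. Hence $\sigma'\sim_c\alpha$. ∎

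From here to the end of Section 4, $|X|=\kappa$ is infinite. Let $Q$ be the set of strictly increasing sequences $\langle a_n\rangle_{n\in\mathbb N}$ of ordinals below $\kappa^+$, quasi-ordered by $\trianglelefteq$. Since $\kappa^+$ is regular, induction shows that all ranks are below $\kappa^+$. Thus $\operatorname{seq}(\gamma)\in Q$ for every $\gamma$ of type rro.

**Lemma 2.4.** *For each $Y\subseteq Q$ with $1\le|Y|\le\kappa$, there is $\alpha_Y\in T(X)$ whose class has component number $\operatorname{cof}(Y)$. Moreover, $\alpha_Y\sim_c\alpha_{Y'}$ if and only if $Y$ and $Y'$ generate the same initial segment of $Q$.*

*Proof.* By [6, Lemma 5.11], every member of $Q$ with first term $0$ is the sequence of a full transformation of type rro on any given set of cardinality $\kappa$. Every $a\in Q$ is equivalent to $\langle0,a_1,a_2,\dots\rangle$.

Partition $X$ into sets $X_a$ ($a\in Y$) of cardinality $\kappa$. Choose $\gamma_a\in T(X_a)$ of type rro with $\operatorname{seq}(\gamma_a)$ equivalent to $a$, and let $\alpha_Y$ be the union of the $\gamma_a$. Both assertions follow from Proposition 2.2(6) and Lemma 2.3. ∎

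## 3. Initial Segments of Sequences of Ordinals

Let $W$ be the set of all sequences $f=\langle f_n\rangle_{n\in\mathbb N}$ of ordinals below $\kappa^+$, ordered pointwise by $\le$. We first study the initial segments of $W$ and then pass to $Q$.

We need two classical theorems.

- **Erdős–Rado** [10, Theorem 9.6]. If the two-element subsets of $\mathfrak c^+$ are colored with countably many colors, there is an uncountable set all of whose pairs have the same color.
- **Shelah** [15]; see also [1, Section 4]. If $A$ is a nonempty set of regular cardinals with $|A|<\min A$, then the cofinality of $\prod A$ under the pointwise order is $\max\operatorname{pcf}(A)$. In particular, it is a regular cardinal.

**Lemma 3.1.** *For each initial segment $I$ of $W$ there is $U\subseteq W$ with $|U|\le\mathfrak c$ such that*
$$I=\{f\in W:\text{there is no }u\in U\text{ with }u\le f\}.$$
*Consequently, $W$ has at most $(\kappa^+)^{\mathfrak c}$ initial segments.*

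*Proof.* It suffices to find $U\subseteq W\setminus I$ with $|U|\le\mathfrak c$ such that every member of $W\setminus I$ lies above a member of $U$. Suppose there is none. Then we can choose $u^\xi\in W\setminus I$ recursively, for $\xi<\mathfrak c^+$, so that $u^\eta\not\le u^\xi$ whenever $\eta<\xi$.

Color the pair $\eta<\xi$ by the least $n$ with $u^\xi_n<u^\eta_n$. An infinite set of a single color yields an infinite descending sequence of ordinals. This contradicts the Erdős–Rado theorem.

Finally, there are at most $|W|^{\mathfrak c}=(\kappa^+)^{\mathfrak c}$ choices for $U$. ∎

The Milner–Sauer conjecture asserts that a poset of singular cofinality $\mu$ has an antichain of size $\operatorname{cf}\mu$. Rinot [14] proved it under a weak hypothesis on covering numbers. Since the proof of Lemma 3.1 excludes antichains of size $\mathfrak c^+$ in $W$, the next proposition would follow from that conjecture. We prove it with no extra hypothesis.

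**Proposition 3.2.** *If $I$ is an initial segment of $W$ and $\mu=\operatorname{cof}(I)$ is singular, then $\operatorname{cf}\mu\le\mathfrak c$.*

*Proof.* Take $U$ as in Lemma 3.1. Closing under the required operations in countably many steps, we obtain a set $E$ of ordinals $\le\kappa^+$, with $|E|\le\mathfrak c$, such that:

- $E$ contains $\kappa^+$ and every term of every member of $U$;
- if $e\in E$ and $e<\kappa^+$, then $e+1\in E$;
- if $e\in E$ is a limit ordinal with $\operatorname{cf}e\le\mathfrak c$, then $E\cap e$ is cofinal in $e$.

For $f\in W$, define
$$f^*_n=\min\{e\in E:e>f_n\},\qquad B(f)=\{h\in W:h_n<f^*_n\text{ for all }n\}.$$
Call the sets $B(f)$ *boxes*. There are at most $|E|^{\aleph_0}\le\mathfrak c$ boxes, and $f\in B(f)$. By the third property of $E$, each $f^*_n$ is a successor ordinal or has cofinality greater than $\mathfrak c$. Therefore the pointwise supremum of at most $\mathfrak c$ members of a box lies in that box.

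**Step 1.** *If $f\in I$, then $B(f)\subseteq I$.*

Suppose $h\in B(f)\setminus I$, and take $u\in U$ with $u\le h$. For each $n$ we have $u_n\in E$ and $u_n<f^*_n$, so $u_n\le f_n$. Thus $u\le f$, contrary to $f\in I$.

**Step 2.** *Every $f\in I$ lies in a box contained in $I$ whose cofinality is at most $\mu$.*

Let $C$ be cofinal in $I$ with $|C|=\mu$. For $N\subseteq\mathbb N$, put
$$C_N=\{c\in C: f\le c\ \text{ and }\ \{n:c_n<f^*_n\}=N\}.$$
Call $N$ *good* if for every $h\in B(f)$ there is $c\in C_N$ with $h_n\le c_n$ for all $n\in N$.

Suppose no set is good, and for each $N$ choose $h^N\in B(f)$ witnessing this. The pointwise supremum $h$ of $f$ and all the $h^N$ lies in $B(f)$, hence in $I$. So $h\le c$ for some $c\in C$. Since $f\le c$, we have $c\in C_N$ for some $N$. But $h^N\le c$, contrary to the choice of $h^N$.

Fix a good $N$, so that $C_N\neq\emptyset$. Define $g_n=f_n$ for $n\in N$, and $g_n=f^*_n$ for $n\notin N$. Then $f\le g\le c$ for every $c\in C_N$. Hence $g\in I$ and $f\in B(g)\subseteq I$. Moreover,
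$$g^*_n=f^*_n\quad(n\in N),\qquad g^*_n=f^*_n+1\quad(n\notin N).$$
For $c\in C_N$, the sequence that agrees with $c$ on $N$ and with $f^*$ elsewhere belongs to $B(g)$. Since $N$ is good, these sequences are cofinal in $B(g)$. Thus $\operatorname{cof}(B(g))\le\mu$.

**Step 3.** *The cofinality of a box is $1$ or an infinite regular cardinal.*

The box $B(f)$ is the product of the ordinals $f^*_n$. Factors that are successor ordinals have a largest element and do not affect the cofinality. If there are no other factors, the cofinality is $1$.

Otherwise, replace each remaining factor by its cofinality, and let $A$ be the set of cardinals so obtained. It is a countable set of uncountable regular cardinals. In a product of countably many copies of an uncountable regular cardinal, the constant sequences are cofinal. Hence $\operatorname{cof}(B(f))=\operatorname{cof}(\prod A)$, which is regular by Shelah's theorem.

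Since $\mu$ is singular, Steps 2 and 3 express $I$ as a union of at most $\mathfrak c$ boxes, each of cofinality less than $\mu$. So $\mu$ is bounded by a sum of at most $\mathfrak c$ cardinals, each less than $\mu$. This is impossible if $\operatorname{cf}\mu>\mathfrak c$. ∎

**Corollary 3.3.** *The quasi-order $(Q,\trianglelefteq)$ has at most $(\kappa^+)^{\mathfrak c}$ initial segments. The cofinality of an initial segment of $Q$ is never a singular cardinal $\mu$ with $\operatorname{cf}\mu>\mathfrak c$.*

*Proof.* For an initial segment $J$ of $Q$, let $\widehat J$ be the initial segment of $(W,\le)$ generated by $J$. Since $a\le b$ implies $a\trianglelefteq b$, we have $\widehat J\cap Q=J$. The first assertion now follows from Lemma 3.1.

Replacing each member of a cofinal subset of $\widehat J$ by a member of $J$ above it gives a $\trianglelefteq$-cofinal subset of $J$. Conversely, if $Y$ is $\trianglelefteq$-cofinal in $J$, then the shifts $\langle a_{n+k}\rangle_n$, for $a\in Y$ and $k\in\mathbb N$, belong to $J$ and are cofinal in $\widehat J$. Hence
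$$\operatorname{cof}(J)\le\operatorname{cof}(\widehat J)\le\aleph_0\cdot\operatorname{cof}(J),$$
and Proposition 3.2 gives the second assertion. ∎

## 4. Conjugacy Classes for an Infinite $X$

Call a cardinal $\mu\ge1$ *admissible* unless it is singular with $\operatorname{cf}\mu>\mathfrak c$. We begin with the upper bounds.

**Lemma 4.1.** *The semigroup $P(X)$ has at most $(\kappa^+)^{\mathfrak c}$ conjugacy classes. At most $(\kappa^+)^{\aleph_0\cdot\mu}$ of them have component number $\mu$. Every component number is admissible.*

*Proof.* Let $\alpha\ne0$, and split $D(\alpha)$ into its rooted part $D_0$ and its unrooted part $D_1$. By Proposition 2.2(3),
$$\operatorname{cof}(D(\alpha))=\operatorname{cof}(D_0)+\operatorname{cof}(D_1).$$
The set $D_0$ is determined by an initial segment of the chain $\kappa^+\cup\{\infty\}$. So there are at most $\kappa^+$ possibilities for $D_0$, and its cofinality is $0$, $1$ or regular. For $D_1$ there are two cases.

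**Case 1.** $\alpha$ has a cycle or a double ray.

By Proposition 2.2(4) and (5), $D_1$ is determined by the set of cycle lengths of $\alpha$. There are at most $\mathfrak c$ possibilities, and $\operatorname{cof}(D_1)\le\aleph_0$.

**Case 2.** $\alpha$ has neither.

All unrooted components of $\alpha$ are of type rro. Let $J$ be the initial segment of $Q$ generated by their sequences. By Proposition 2.2(4)–(6), $D_1$ consists of the $\gamma$ of type rro with $\operatorname{seq}(\gamma)\in J$, and $\operatorname{cof}(D_1)=\operatorname{cof}(J)$.

Lemma 2.3 and Corollary 3.3 now show that every component number is admissible, and that the number of classes is at most
$$1+\kappa^+\cdot\bigl(\mathfrak c+(\kappa^+)^{\mathfrak c}\bigr)=(\kappa^+)^{\mathfrak c}.$$

Finally, by Proposition 2.2(3)–(6), the connected transformations fall into at most $\kappa^++\aleph_0+|Q|\le(\kappa^+)^{\aleph_0}$ classes. A class with component number $\mu$ is determined by $\mu$ of these, which gives the remaining bound. ∎

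For the lower bounds we must overcome the shift in the definition of $\trianglelefteq$. We do so by replacing the terms of a sequence with blocks of growing length.

For $f,g:\mathbb N\to\kappa$, write $f\le^*g$ if $f_m\le g_m$ for all but finitely many $m$. For an ordinal $\tau$ with $\kappa\le\tau<\kappa^+$, let $a^{\tau,f}\in Q$ be the increasing enumeration of the ordinals
$$\omega\cdot(\tau\cdot m+f_m)+j\qquad(m\in\mathbb N,\ 0\le j\le m). \tag{4.1}$$
The arithmetic in (4.1) is ordinal arithmetic.

**Lemma 4.2.** *The sequence $a^{\tau,f}$ has supremum $\omega\cdot\tau\cdot\omega$. Moreover, $a^{\tau,f}\trianglelefteq a^{\tau,g}$ if and only if $f\le^*g$.*

*Proof.* Since $f_m<\tau$, the ordinal (4.1) lies in the interval $[\omega\cdot\tau\cdot m,\ \omega\cdot\tau\cdot(m+1))$. This gives the supremum. It also shows that (4.1) is the term of index $m(m+1)/2+j$, whatever $f$ is.

Put $a=a^{\tau,f}$ and $b=a^{\tau,g}$. If $f\le^*g$, there is $k$ such that $a_n\le b_n$ for all $n\ge k$. Then $a_n\le a_{n+k}\le b_{n+k}$ for every $n$.

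Conversely, suppose $a_n\le b_{n+k}$ for every $n$. For $m\ge k$, taking $n=m(m+1)/2$ gives
$$\omega\cdot(\tau\cdot m+f_m)\le\omega\cdot(\tau\cdot m+g_m)+k<\omega\cdot(\tau\cdot m+g_m+1).$$
Hence $f_m\le g_m$. ∎

We shall use Hausdorff's formula: $(\kappa^+)^\nu=\kappa^+\cdot\kappa^\nu$ for every infinite cardinal $\nu$ [10, Chapter 5].

**Lemma 4.3.** *Let $\mu\le\kappa$ be admissible, and put $\theta=\min\{\mu,\mathfrak c\}$. Then $T(X)$ has at least $(\kappa^+)^{\aleph_0\cdot\theta}$ classes with component number $\mu$.*

*Proof.* Take an almost disjoint family of $\mathfrak c$ infinite subsets of $\mathbb N$, and list it without repetition as $N_i,M_i$ ($i<\mathfrak c$). Partition each $N_i$ into infinitely many infinite pieces. Let $F_i$ consist of the functions $\mathbb N\to\kappa$ that vanish outside $N_i$ and take a constant nonzero value on each piece. Then $|F_i|=\kappa^{\aleph_0}$. Distinct members of $F_i$ differ at infinitely many places, so $\le^*$ is antisymmetric on $F_i$.

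If $\mu\le\mathfrak c$, put $G=\emptyset$. If $\mu>\mathfrak c$, admissibility allows us to write $\mu=\sum_{j<\nu}\mu_j$, where $1\le\nu\le\mathfrak c$ and each $\mu_j$ is an infinite regular cardinal. Let $G_j$ consist of the functions that vanish outside $M_j$ and have a constant value $\xi$ on $M_j$, where $0<\xi<\mu_j$. Then $G_j$ is a $\le^*$-chain of order type $\mu_j$. Put $G=\bigcup_{j<\nu}G_j$.

By almost disjointness, functions taken from two different sets among the $F_i$ and $G_j$ are $\le^*$-incomparable. For $p=\langle p^i\rangle\in\prod_{i<\theta}F_i$, put
$$H_p=\{p^i:i<\theta\}\cup G.$$
This is a union of pairwise incomparable chains, namely $\theta$ singletons together with the chains $G_j$, if any. Therefore $|H_p|=\operatorname{cof}(H_p,\le^*)=\mu$.

Suppose $H_p$ and $H_q$ generate the same initial segment under $\le^*$. Each $p^i$ lies below a member of $H_q$, which can only be $q^i$. By symmetry, $p^i\le^*q^i\le^*p^i$. Hence $p=q$.

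The ordinals $\omega\cdot\tau\cdot\omega$, for $\kappa\le\tau<\kappa^+$, are unbounded in $\kappa^+$. Choose $\kappa^+$ values of $\tau$ for which they are distinct. For such a $\tau$, put
$$Y_{\tau,p}=\{a^{\tau,f}:f\in H_p\}\subseteq Q.$$
By Lemma 4.2, this set has cardinality and cofinality $\mu$.

The initial segment generated by $Y_{\tau,p}$ determines $\tau$, because $a\trianglelefteq b$ implies $\sup a\le\sup b$, so that $\omega\cdot\tau\cdot\omega$ is the largest supremum of a member of the segment. By Lemma 4.2 and the argument above, it then determines $p$. Lemma 2.4 therefore provides
$$\kappa^+\cdot(\kappa^{\aleph_0})^\theta=(\kappa^+)^{\aleph_0\cdot\theta}$$
distinct classes with component number $\mu$. ∎

**Theorem 4.4.** *Let $X$ be an infinite set with $|X|=\kappa$, and let $S$ be $P(X)$ or $T(X)$.*

1. *$S$ has exactly $(\kappa^+)^{\min\{\kappa,\mathfrak c\}}$ conjugacy classes.*
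2. *Exactly $(\kappa^+)^{\aleph_0}$ of them have a connected representative.*
3. *Let $1\le\mu\le\kappa$. If $\mu$ is singular and $\operatorname{cf}\mu>\mathfrak c$, then no class has component number $\mu$. Otherwise, exactly $(\kappa^+)^{\aleph_0\cdot\min\{\mu,\mathfrak c\}}$ classes have component number $\mu$.*

*Proof.* By Proposition 2.2(1) and Lemma 2.3, distinct classes of $T(X)$ lie in distinct classes of $P(X)$, with the same component numbers. So Lemmas 4.1 and 4.3 apply to both semigroups, and together they give (3). Statement (2) is the case $\mu=1$.

Taking $\mu=\min\{\kappa,\mathfrak c\}$ in (3) gives the lower bound in (1). For the upper bound, use Lemma 4.1 and $|S|=2^\kappa=(\kappa^+)^\kappa$. ∎

Statement (2) solves [6, Problem 8.2]: the upper endpoint of the interval is always attained. We now compare (1) with the value $2^\kappa$.

**Corollary 4.5.** *Let $S$ and $\kappa$ be as in Theorem 4.4.*

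1. *If $\kappa\le\mathfrak c$ or $2^\kappa=\kappa^+$, then $S$ has $2^\kappa$ conjugacy classes.*
2. *If $\kappa^{\mathfrak c}=\kappa$, for example if $\kappa=2^{\mathfrak c}$, then $S$ has exactly $\kappa^+$ conjugacy classes.*
3. *If ZFC is consistent, it neither proves nor refutes that $S$ has $2^\kappa$ conjugacy classes when $\kappa=\aleph_2$.*

*Proof.* Statements (1) and (2) follow from Theorem 4.4(1) and Hausdorff's formula. Under GCH, the assertion in (3) holds by (1). By Easton's theorem [10, Chapter 15], it is also consistent that
$$2^{\aleph_0}=\aleph_1,\qquad 2^{\aleph_1}=\aleph_2,\qquad 2^{\aleph_2}=\aleph_4.$$
In that case $\aleph_2^{\mathfrak c}=\aleph_2$, so by (2) there are only $\aleph_3$ classes. ∎

**Remark 4.6.** The proof of [6, Theorem 5.16(2)] takes $\kappa$ pairwise nonconjugate transformations of type rro and infers that different subfamilies have nonconjugate unions. This inference requires the transformations to be pairwise *incomparable*: if $\gamma\preceq\delta$ have disjoint spans, then $\gamma\cup\delta\sim_c\delta$. By the argument of Lemma 3.1, a pairwise incomparable family of this type has at most $\mathfrak c$ members. The characterization of conjugacy in [6] is unaffected.

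## 5. Conjugacy Classes for a Finite $X$

For $|X|=n\ge1$, let $t_n$ and $p_n$ be the numbers of conjugacy classes in $T(X)$ and $P(X)$. A set of positive integers is *primitive* if none of its members divides another. Write $\Sigma A$ for the sum of a finite set $A$. Let $q_n$ count the primitive sets with $\Sigma A\le n$, including the empty set.

**Lemma 5.1.** *We have $t_n=q_n-1$ and $p_n=q_n+\sum_{j=0}^{n-2}q_j$.*

*Proof.* By Proposition 2.2, or by [6, Corollaries 5.6 and 6.3], the pair $(A,r)$ is a complete invariant of conjugacy. Here $A$ is the set of cycle lengths that are minimal under divisibility, and $r$ is the largest rank of a root, with $r=0$ if there is no root.

The cycles occupy at least $\Sigma A$ points. A component whose root has rank $r\ge1$ occupies at least $r+1$ further points. Disjoint cycles and a single path attain these bounds. So the pairs occurring in $P(X)$ are $(A,0)$ with $\Sigma A\le n$, and $(A,r)$ with $r\ge1$ and $\Sigma A\le n-r-1$.

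In $T(X)$ we have $r=0$ and $A\ne\emptyset$. Every such primitive $A$ with $\Sigma A\le n$ occurs, since unused points can be mapped into a cycle. ∎

To estimate $q_n$, we adapt the restriction to small primes that Angelo [2] used to count primitive subsets of $\{1,\dots,n\}$; see also McNew [11]. For an integer $k\ge2$, let $S_k$ be the set of positive integers with no prime factor greater than $k$, and let $d_k=\prod_{p\le k}(1-1/p)$, where $p$ runs over primes. Define
$$Z_k(x)=\sum_{\substack{A\subseteq S_k\\ A\text{ finite, primitive}}}e^{-x\Sigma A},\qquad K_k=d_k\int_0^\infty\log Z_k(x)\,dx.$$
We have $Z_k(x)<\prod_{b\in S_k}(1+e^{-bx})$, $\ \int_0^\infty\log(1+e^{-bx})\,dx=\pi^2/(12b)$, and $\sum_{b\in S_k}1/b=1/d_k$. Hence $K_k<\pi^2/12$.

**Theorem 5.2.** *The limit $K=\lim_{k\to\infty}K_k$ exists, and*
$$0<K<\frac{\pi^2}{12},\qquad 0\le K_k-K\le\frac{1+\log k}{k}.$$
*As $n\to\infty$,*
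$$\log t_n\sim\log p_n\sim2\sqrt{Kn}.$$

*Proof.* For $s>0$, let $F(s)$ be the sum of $e^{-s\Sigma A}$ over all finite primitive sets $A$. Let $F_k(s)$ be the same sum over the finite sets in which no two distinct members have a ratio in $S_k$. Clearly $F(s)\le F_k(s)$.

Let $R_k$ be the set of positive integers with no prime factor at most $k$. Every positive integer is uniquely $mb$ with $m\in R_k$ and $b\in S_k$. Therefore
$$F_k(s)=\prod_{m\in R_k}Z_k(ms).$$
The function $\log Z_k$ is nonnegative, decreasing and integrable, and $R_k$ is a finite union of residue classes of total density $d_k$. Comparing the sum over each residue class with an integral gives
$$\lim_{s\to0^+}s\log F_k(s)=K_k. \tag{5.1}$$

Put $\varepsilon=(\log k)/k$ and $L=(\varepsilon/s,\,k\varepsilon/s]$. If $A$ is counted by $F_k$, then $A\cap L$ is primitive, because every integer ratio of two of its members is less than $k$. Thus $F_k(s)\le F(s)\prod_{a\notin L}(1+e^{-as})$, and so
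$$\log F_k(s)\le\log F(s)+\frac{\varepsilon}{s}+\frac{e^{-k\varepsilon}}{1-e^{-s}}.$$
Together with (5.1), this yields
$$K_k-\frac{1+\log k}{k}\le\liminf_{s\to0^+}s\log F(s)\le\limsup_{s\to0^+}s\log F(s)\le K_k.$$
Letting $k\to\infty$ shows that $s\log F(s)$ and $K_k$ have a common limit $K$, with the stated error bound. Every set of integers in $(1/s,2/s]$ is primitive, so $K\ge\log(1+e^{-2})>0$.

The Tauberian theorem of Hardy and Ramanujan [9] states that if $c_j\ge0$ and $\log\sum_jc_je^{-js}\sim K/s$ as $s\to0^+$, with $K>0$, then $\log\sum_{j\le n}c_j\sim2\sqrt{Kn}$. Hence $\log q_n\sim2\sqrt{Kn}$. Lemma 5.1 gives $t_n=q_n-1$ and $q_n\le p_n\le nq_n$, which completes the proof. ∎

One usual meaning of "closed formula" is a linear combination of a fixed number of hypergeometric terms. Such a sequence satisfies a linear recurrence with polynomial coefficients. With this meaning, the next corollary answers [6, Problem 8.1] negatively for $T(X)$ and $P(X)$.

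**Corollary 5.3.** *Neither $\langle t_n\rangle$ nor $\langle p_n\rangle$ satisfies a nontrivial linear recurrence with polynomial coefficients.*

*Proof.* Both generating series have integer coefficients and, by Theorem 5.2, radius of convergence $1$. By the Pólya–Carlson theorem [7], such a series is rational or has the unit circle as a natural boundary. The first alternative is excluded because the coefficients grow faster than every polynomial.

A recurrence of the stated kind would give a linear differential equation with polynomial coefficients for the series [16]. The series could then be continued across all but finitely many points of the unit circle, a contradiction. ∎

## 6. Problems

For infinite $X$ the counts above are exact. For finite $X$, Theorem 5.2 determines only the asymptotics of the logarithm.

**Problem 6.1.** Find the order of magnitude of $\log t_n-2\sqrt{Kn}$.

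The bound $(\kappa^+)^{\mathfrak c}$ depends on the freedom of conjugators to discard points of the target. That freedom is lost when conjugators must be surjective.

**Problem 6.2.** Count the $\sim_c$-classes in the semigroup of surjective transformations on an infinite set.

## References

Results of [6] are numbered as in its arXiv version.

[1] U. Abraham and M. Magidor, Cardinal arithmetic, in *Handbook of Set Theory*, Springer, 2010, 1149–1227.

[2] R. Angelo, A Cameron and Erdős conjecture on counting primitive sets, arXiv:1711.08107.

[3] J. Araújo, W. Bentz, M. Kinyon, J. Konieczny, A. Malheiro and V. Mercier, Conjugacy in abstract semigroups, transformation and diagram monoids, and conjugacy growth, *J. Algebra* 705 (2026), 276–353.

[4] J. Araújo, M. Kinyon and J. Konieczny, Conjugacy in inverse semigroups, *J. Algebra* 533 (2019), 142–173.

[5] J. Araújo, M. Kinyon, J. Konieczny and A. Malheiro, Four notions of conjugacy for abstract semigroups, *Proc. Roy. Soc. Edinburgh Sect. A* 147 (2017), 1169–1214.

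[6] J. Araújo, J. Konieczny and A. Malheiro, Conjugation in semigroups, *J. Algebra* 403 (2014), 93–134; arXiv:1301.1568.

[7] F. Carlson, Über Potenzreihen mit ganzzahligen Koeffizienten, *Math. Z.* 9 (1921), 1–13.

[8] M. Gavalec and D. Jakubíková, On the width of the category of mono-unary algebras (Russian), *Math. Slovaca* 28 (1978), 263–276.

[9] G. H. Hardy and S. Ramanujan, Asymptotic formulae for the distribution of integers of various types, *Proc. London Math. Soc.* (2) 16 (1917), 112–132.

[10] T. Jech, *Set Theory*, third edition, Springer, 2003.

[11] N. McNew, Counting primitive subsets and other statistics of the divisor graph of $\{1,2,\dots,n\}$, arXiv:1808.04923.

[12] M. Novotný, Über Abbildungen von Mengen, *Pacific J. Math.* 13 (1963), 1359–1369.

[13] F. Otto, Conjugacy in monoids with a special Church-Rosser presentation is decidable, *Semigroup Forum* 29 (1984), 223–240.

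[14] A. Rinot, Antichains in partially ordered sets of singular cofinality, arXiv:math/0606021.

[15] S. Shelah, *Cardinal Arithmetic*, Oxford University Press, 1994.

[16] R. P. Stanley, Differentiably finite power series, *European J. Combin.* 1 (1980), 175–188.
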